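\documentclass{amsart}
\usepackage{amsfonts,amssymb,amsmath,dsfont,enumitem,hyperref}

\title[Renewal structure of the TBRW: a short proof]{A short proof of the renewal structure of the tree builder random walk}
\author{Claude}
\date{Autonomous unpublished manuscript}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\dist}{\operatorname{dist}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Qk}{\mathcal{Q}_\kappa}
\newcommand{\PT}{P_{T,x;Q}}
\newcommand{\step}[1]{\medskip\noindent\underline{\it #1}}

\begin{document}

\begin{abstract}
The Tree Builder Random Walk grows an i.i.d.\ number of leaves at its position before each of its steps. R.~Ribeiro proved that it splits into independent epochs and that the first renewal time has a stretched exponential tail, uniformly over all leaf distributions that add a leaf with probability at least $\kappa$. C.~Alves and R.~Ribeiro later showed that the tail is exponential. Both proofs rest on a multiscale proof of ballisticity. We give a short, self-contained proof of the renewal theorem and of the uniform exponential bound, for every finite initial state. It uses only gambler's ruin, a sum over disjoint events, and one application of Azuma's inequality.
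\end{abstract}
\maketitle

\section{Introduction}

The Tree Builder Random Walk (TBRW) is a random walk that constructs the tree on which it moves. In \cite{R23}, Ribeiro showed that its trajectory can be cut into independent pieces, in the manner of Sznitman and Zerner \cite{SZ99}, and that the lengths of these pieces have light tails. The limit theorems of \cite{R23} and the continuity of the speed are deduced from these two facts.

The hard part is to show that the cuts exist and come quickly. In \cite{R23}, and in the sharper work of Alves and Ribeiro \cite{AR26}, this is derived from the proofs of ballisticity in \cite{FIORR21,IRVZ22}. In this paper we prove it directly from the definition of the model. No earlier result on the TBRW is used, not even transience.

We first recall the model, so that we can state the results and compare the proofs.

\subsection{The Tree Builder Random Walk}
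A \emph{state} is a pair $(T,x)$, where $T$ is a finite tree with root $o$ and at least one edge, and $x$ is a vertex of $T$. Let $\{\xi_n\}_{n\ge1}$ be i.i.d.\ with law $Q$ on $\mathbb N=\{0,1,2,\dots\}$. The TBRW is the Markov chain $\{(T_n,X_n)\}_{n\ge0}$ in which $T_n$ is $T_{n-1}$ with $\xi_n$ new leaves attached to $X_{n-1}$, and $X_n$ is a uniform neighbor of $X_{n-1}$ in $T_n$. For $\kappa\in(0,1]$ we put
\[
\Qk:=\{Q\;:\;Q(\{1,2,\dots\})\ge\kappa\}.
\]
No moment assumption is made on $Q$.

\subsubsection{Notation and Conventions}
We write $\PT$ for the law of the chain started at $(T,x)$, and $P_Q$ when $T$ is the single edge $\{o,x\}$ and the walker starts at $x$. The natural filtration is $\{\F_n\}_n$ and the time shifts are $\theta_n$. Trees hang from their roots, so a step \emph{down} is a step to a child. The father of $z\neq o$ is $f(z)$, and $h(T)$ is the height of $T$. Finally,
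\[
D_n:=\dist(X_n,o),\qquad H_z:=\inf\{n\ge0\;:\;X_n=z\},
\]
with $\inf\emptyset=\infty$. Note that an inequality such as $H_y\le H_z$ holds when both times are infinite.

\subsubsection{Three Elementary Properties}
The following are immediate from the definition.
\begin{enumerate}[label=(P\arabic*)]
\item\label{P1} If $Q\in\Qk$, then from any state the next step is down with probability at least $\kappa/2$. Indeed, once a leaf is added, the current vertex has at least one child and at most one father.
\item\label{P2} A vertex that is not in $T_0$ is a leaf when it is first visited.
\item\label{P3} If $x\ne o$ is a leaf of $T$, then until time $H_{f(x)}$ the walker sees only $x$, its descendants and $f(x)$. Restricted to these vertices, with $f(x)$ as the root, the process under $\PT$ up to time $H_{f(x)}$ is a copy of the process under $P_Q$ up to time $H_o$.
\end{enumerate}

\subsubsection{Earlier Proofs}
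For Bernoulli $Q$, Figueiredo, Iacobelli, Oliveira, Reed and Ribeiro \cite{FIORR21} proved ballisticity in three stages. A bootstrap over scales shows that the walker travels any power of $\log n$ in $n$ steps. A coupling with an auxiliary loop process shows that backtracking is slow. A block construction then compares $D_n$ with a biased walk on $\mathbb Z$. Iacobelli, Ribeiro, Valle and Zuazn\'abar \cite{IRVZ22} extended the method to general leaf processes.

The tail bound in \cite{R23} combines this comparison, made uniform over $\Qk$, with the transience from \cite{IRVZ22} and two further couplings. The exponential bound in \cite{AR26} starts from the same comparison and writes the first renewal time as a sum over a geometric number of attempts.

A different route to transience, the law of large numbers and the central limit theorem was found by Blanc-Renaudie, Cazaux, Conchon-Kerjan, Lions and Singh \cite{BCCLS}, who also allow a bias. They encode local times by a branching process with infinitely many types and compute a quasi-stationary distribution for it.

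\subsection{Main Results: Tail Bounds and Renewal Structure}
Call $n\ge1$ a \emph{renewal time} if
\begin{equation}\label{def:renew}
X_n\text{ is a leaf of }T_n\quad\text{and}\quad D_s<D_n\le D_t\ \text{ for all }s<n<t.
\end{equation}
As in \cite{R23}, let $\tau_0:=0$, let $\tau_1$ be the first renewal time, and let $\tau_k:=\tau_{k-1}+\tau_1\circ\theta_{\tau_{k-1}}$.

\begin{theorem}[Uniform exponential tail for $\tau_1$]\label{t:tail}
For every $\kappa\in(0,1]$ there is $c=c(\kappa)>0$ such that, for all states $(T,x)$ and all $t\ge0$,
\[
\sup_{Q\in\Qk}\PT(\tau_1>t)\le 9e^{d-ct},\qquad\text{where } d:=h(T)-\dist(x,o).
\]
In particular, $\sup_{Q\in\Qk}P_Q(\tau_1>t)\le 9e^{-ct}$.
\end{theorem}

The last assertion implies the bound $Ce^{-C't^{1/2}}$ of \cite[Theorem 1]{R23}. Exponential decay under $P_Q$ was first obtained in \cite[Theorem 1]{AR26}. The second result is \cite[Theorem 2]{R23}.

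\begin{theorem}[Renewal structure]\label{t:renew}
Let $Q\in\Qk$ for some $\kappa>0$, and let $(T,x)$ be a state. Under $\PT$, all the $\tau_k$ are almost surely finite and the vectors
\[
(D_{\tau_k}-D_{\tau_{k-1}},\ \tau_k-\tau_{k-1}),\qquad k\ge1,
\]
are independent. For $k>1$, each has the law of $(D_{\tau_1}-D_0,\tau_1)$ under $P_Q(\,\cdot\mid H_o=\infty)$.
\end{theorem}

\begin{remark}
The statement in \cite{R23} has $D_{\tau_1}$ in place of $D_{\tau_1}-D_0$. The term $D_0=1$ is needed: under $P_Q$ we always have $D_{\tau_1}\ge2$, while two consecutive times can both be renewal times.
\end{remark}

\subsection{Proof Ideas and Their Origins}
The proof has two parts.

\step{Escaping.} Start from an edge. On average, the walker visits at most one vertex of any given depth before it hits the root. This is because each such vertex starts a fresh copy of the process, and at any given time the walker is inside at most one of these copies. On the other hand, we exhibit $2^r$ potential vertices of depth $r+1$ such that, for each of them, the probability of either reaching it before the root or escaping is at least $e^{-o(r)}$. The two facts are compatible only if the walker escapes with probability bounded below.

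Playing exponentially many paths against a subexponential cost per path is the idea of Collevecchio's proof of transience for once-reinforced walks \cite{C06}. The preprint version of \cite{FIORR21} reports that O.~Angel suggested a comparison with those walks, and that the authors saw no way to adapt the argument. Here the disjointness bound \eqref{eq:upper} takes the place of Collevecchio's embedded branching process. A related bound, for walks already known to be transient, appears in A\"id\'ekon \cite{A08}. The cost per path comes from gambler's ruin, applied much as in \cite[Section 3]{FIORR21} but with no control of time.

\step{From escape to an exponential tail.} The depth $D_n$ can have negative drift, but its future minimum $\min_{m\ge n}D_m$ never decreases. By the escape bound, it increases at every step with probability bounded below. We combine it with the running maximum and a count of renewals into one quantity that has positive drift in every state. This quantity depends on the future, so we replace it by its conditional expectation, as in martingale approximation \cite{G69}, and apply Azuma's inequality.

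\medskip
Given Theorem \ref{t:tail}, the proof of Theorem \ref{t:renew} is the standard argument of \cite{SZ99,R23}. We include it for completeness.

\section{Tail bounds for $\tau_1$: Proof of Theorem \ref{t:tail}}
Fix $\kappa\in(0,1]$ and $Q\in\Qk$. We need one auxiliary result.

\begin{lemma}[Uniform escape]\label{l:escape}
There is $\delta\in(0,1)$, depending only on $\kappa$, such that for every state $(T,x)$ with $x\neq o$,
\[
\PT(H_{f(x)}=\infty)\ge\delta.
\]
\end{lemma}

We prove it in \S\ref{ss:escape}, after deducing the theorem. We also use Azuma's inequality \cite{Az67}: if $\{S_n\}_n$ is a submartingale with $|S_{n+1}-S_n|\le b$ for all $n$, then $P(S_n-S_0\le-\lambda)\le e^{-\lambda^2/(2nb^2)}$ for $\lambda>0$.

\begin{proof}[Proof of Theorem \ref{t:tail}]
Write $P=\PT$, with expectation $E$, and set
\[
M_n:=\max\{h(T),D_0,\dots,D_n\},\qquad W_n:=\min_{m\ge n}D_m,\qquad B_n:=D_n-W_n.
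\]
For $B_n\ge k$ to occur, the walker must hit the father of $X_n$ after time $n$, then the father of that vertex, and so on, $k$ times. Lemma \ref{l:escape} and the Strong Markov Property give $P(B_n\ge k\mid\F_n)\le(1-\delta)^k$. Therefore, for every real $\ell$,
\begin{equation}\label{eq:B}
P(B_n=0\mid\F_n)\ge\delta,\qquad E[B_n\mid\F_n]\le 1/\delta,\qquad P(B_n\ge \ell)\le e^{-\delta\ell}.
\end{equation}

Call $m\ge1$ a \emph{record} if $M_m=M_{m-1}+1$. A record $m$ \emph{dies} at the first later time at which the depth is less than $D_m$. Among the records $m\le n$, let $U_n$ count those that have not died by time $n$, and let $N_n$ count those that never die. By \ref{P2}, a record that never dies is a renewal time. Hence $N_n=0$ on $\{\tau_1>n\}$.

Distinct records have distinct depths. A step down creates at most one record and kills none, while a step up kills at most one and creates none. A record counted by $U_n$ but not by $N_n$ has its depth in $(W_n,D_n]$. Thus
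\begin{equation}\label{eq:U}
|U_{n+1}-U_n|\le1,\qquad 0\le U_n-N_n\le B_n.
\end{equation}

\step{A submartingale.} Define
\[
V_n:=N_n-\delta(M_n-W_n),\qquad Z_n:=E[V_n\mid\F_n].
\]
Since $N_{n+1}-N_n=(M_{n+1}-M_n)\mathds 1\{B_{n+1}=0\}$, we have
\[
V_{n+1}-V_n=(M_{n+1}-M_n)\big(\mathds 1\{B_{n+1}=0\}-\delta\big)+\delta(W_{n+1}-W_n).
\]
By \eqref{eq:B}, the first term has nonnegative expectation given $\F_{n+1}$. The difference $W_{n+1}-W_n$ is nonnegative, and it equals $1$ if step $n+1$ is down and $B_{n+1}=0$. By \ref{P1} and \eqref{eq:B}, this has probability at least $\kappa\delta/2$ given $\F_n$. So
\[
E[Z_{n+1}-Z_n\mid\F_n]=E[V_{n+1}-V_n\mid\F_n]\ge\alpha:=\kappa\delta^2/2,
\]
and $\{Z_n-\alpha n\}_n$ is a submartingale.

\step{Its increments are bounded.} The variable $A_n:=U_n-\delta(M_n-D_n)$ is $\F_n$-measurable. By \eqref{eq:U}, we have $|A_{n+1}-A_n|\le2$ and $0\le A_n-V_n\le 2B_n$. Conditioning on $\F_n$ and using \eqref{eq:B},
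\begin{equation}\label{eq:Z}
A_n-2/\delta\le Z_n\le A_n\le U_n.
\end{equation}
The increments of $Z_n-\alpha n$ are therefore at most $2+2/\delta+\alpha\le5/\delta$ in absolute value. Also, $Z_0$ is a constant and $Z_0\ge-\delta d-2/\delta$.

\step{Conclusion.} On $\{\tau_1>n\}$ we have $N_n=0$, so $Z_n\le U_n\le B_n$ by \eqref{eq:Z} and \eqref{eq:U}. Put $\ell:=Z_0+\alpha n/2$ and $c:=\alpha^2\delta^2/200$. Azuma's inequality and \eqref{eq:B} yield
\begin{align*}
P(\tau_1>n)&\le P(Z_n\le\ell)+P(B_n\ge\ell)\\
&\le e^{-cn}+e^{2+\delta^2d-\delta\alpha n/2}\le(1+e^2)e^{d-cn}.
\end{align*}
The theorem follows by taking $n=\lfloor t\rfloor$, since $(1+e^2)e^c\le9$.
\end{proof}

\subsection{Proof of Lemma \ref{l:escape}: Uniform escape}\label{ss:escape}
We prepare the proof with two estimates. The first says that the growth of the tree does not affect gambler's ruin along a path that is already present.

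\begin{lemma}[Gambler's ruin]\label{l:ruin}
Condition on $T_1$, and let $u\ne y$ be vertices of $T_1$ such that $x$ lies on the path joining them. Then
\[
\PT(H_u<H_y\mid T_1)\le\frac{\dist(x,y)}{\dist(u,y)}.
\]
\end{lemma}

\begin{proof}
For any vertex $z$, present or future, let $\varphi(z)$ be the distance from $y$ to the vertex of the path closest to $z$. If $z$ is off the path, then $\varphi$ equals $\varphi(z)$ at all neighbors of $z$. If $z$ is interior to the path, the same is true except at two neighbors, where $\varphi$ equals $\varphi(z)+1$ and $\varphi(z)-1$. So, whatever leaves are added, $\varphi(X_n)$ stopped at $H_u\wedge H_y$ is a nonnegative martingale. It starts at $\dist(x,y)$, and on $\{H_u<H_y\}$ it ends at $\dist(u,y)$.
\end{proof}

The second says that the walker is unlikely to climb far above a vertex before it has visited a new child of that vertex.

\begin{lemma}\label{l:child}
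Let $u$ be an ancestor of $v$ in $T$ at distance $j\ge1$, and let $x$ be $v$ or a descendant of $v$. Let $\rho$ be the first time the walker visits a child of $v$ that is not in $T$. Then
\[
\PT(\rho\le H_u)\ge s_j:=\frac{\kappa j}{\kappa j+1}\cdot\frac{j}{j+1}.
\]
\end{lemma}

\begin{proof}
With $Q$ and $j$ fixed, let $s$ be the infimum of this probability over all such $T,u,v,x$. The event holds whenever $H_u=\infty$, and the walker cannot reach $u$ without passing through $v$. By the Strong Markov Property at $H_v$, we may therefore restrict the infimum to $x=v$.

Let $p:=Q(\{1,2,\dots\})$. If $\xi_1\ge1$, pick a new leaf $y$. Then $\rho\le H_y$, and by Lemma \ref{l:ruin} we have $H_y\le H_u$ with probability at least $j/(j+1)$. If $\xi_1=0$, the walker can hit $u$ before returning to $v$ only by stepping to $f(v)$. From there it does so with probability at most $1/j$, again by Lemma \ref{l:ruin}. Otherwise, either it never visits $u$ or $v$ again, or it returns to $v$ before $H_u$, and then the event has conditional probability at least $s$. Hence
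\[
s\ge \frac{pj}{j+1}+(1-p)\Big(1-\frac1j\Big)s\ge\frac{pj}{j+1}+\Big(1-p-\frac1j\Big)s.
\]
Rearranging gives $s\ge\frac{pj}{pj+1}\cdot\frac j{j+1}$, which is at least $s_j$ because $p\ge\kappa$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{l:escape}]
Let $\pi_r:=\prod_{j=1}^rs_j^2$. The $s_j$ are positive and tend to $1$, so $2^r\pi_r\to\infty$. Fix $r=r(\kappa)$ with $\pi_r>2^{-r}$. We first show that
\begin{equation}\label{eq:edge}
P_Q(H_o=\infty)\ge\pi_r-2^{-r}.
\end{equation}

Under $P_Q$, we define stopping times $\eta_w$ indexed by finite words $w$ in the letters $1,2$. Put $\eta_\emptyset:=0$. If $\eta_w<\infty$, write $x_w:=X_{\eta_w}$, and let $\eta_{w1}$ and $\eta_{w2}$ be the first and second times at which the walker steps on a child of $x_w$ that it has not visited before. Any time left undefined is set to $\infty$. Distinct words give distinct vertices. The vertex $x_w$ has depth $|w|+1$, and by \ref{P2} it is a leaf at time $\eta_w$.

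\step{A lower bound for each word.} Apply Lemma \ref{l:child} with $u=o$, $v=x_w$ and $j=|w|+1$, first at time $\eta_w$ on $\{\eta_w<H_o\}$ and then at time $\eta_{w1}$ on $\{\eta_{w1}<H_o\}$. Since all the events below contain $\{H_o=\infty\}$, this gives
\[
P_Q(\eta_{w1}\le H_o)\ge s_jP_Q(\eta_w\le H_o),\qquad P_Q(\eta_{w2}\le H_o)\ge s_jP_Q(\eta_{w1}\le H_o).
\]
By induction on the length of the word,
\begin{equation}\label{eq:lower}
P_Q(\eta_w\le H_o)\ge\pi_r\qquad\text{for all }w\in\{1,2\}^r.
\end{equation}

\step{An upper bound for the sum.} Fix $t\in\mathbb N$. For $w\in\{1,2\}^r$, let $C_w$ be the event that $\eta_w\le t$, that $\eta_w<H_o$, and that the walker avoids $f(x_w)$ during $[\eta_w,\eta_w+t]$. By \ref{P3} and the Strong Markov Property,
\[
P_Q(C_w)=P_Q(\eta_w\le t,\ \eta_w<H_o)\,P_Q(H_o>t).
\]
On $C_w$ we have $H_o>t$, and $X_t$ is $x_w$ or a descendant of it. The $x_w$ are distinct and have the same depth, so the $C_w$ are disjoint subsets of $\{H_o>t\}$. We sum over $w$ and divide by $P_Q(H_o>t)$, which is positive by \ref{P1}, to obtain
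\begin{equation}\label{eq:upper}
\sum_{w\in\{1,2\}^r}P_Q(\eta_w\le t,\ \eta_w<H_o)\le1.
\end{equation}
Each of these $2^r$ terms is at least $P_Q(\eta_w\le H_o\le t)$, which by \eqref{eq:lower} is at least $\pi_r-P_Q(H_o>t)$. Thus $P_Q(H_o>t)\ge\pi_r-2^{-r}$, and letting $t\to\infty$ proves \eqref{eq:edge}.

\step{General states.} Given $(T,x)$ with $x\ne o$, apply Lemma \ref{l:child} with $v=x$ and $u=f(x)$. With probability at least $s_1$, either $\rho=H_{f(x)}=\infty$ or $\rho<H_{f(x)}$. In the second case $X_\rho$ is a leaf with father $x$. By \ref{P3} and \eqref{eq:edge}, the walker then avoids $x$, and hence $f(x)$, forever with probability at least $\pi_r-2^{-r}$. The lemma holds with $\delta:=s_1(\pi_r-2^{-r})$.
\end{proof}

\section{The Renewal Structure: Proof of Theorem \ref{t:renew}}
Renewal times are not stopping times. However, all that the event $\{\tau_k=n\}$ says about the future is that the walker will not visit $f(X_n)$ again.

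\begin{proof}[Proof of Theorem \ref{t:renew}]
Write $P=\PT$. The depth at a renewal time exceeds all earlier depths, so $\tau_1,\tau_2,\dots$ are the times satisfying \eqref{def:renew}, in increasing order.

Call $n\ge1$ a \emph{candidate} if $X_n$ is a leaf of $T_n$ and $D_n>D_s$ for all $s<n$. Suppose that $n$ is a renewal time and that $m<n$ is a candidate. After time $n$ the depth is always at least $D_n>D_m$, so $m$ is a renewal time if and only if
\begin{equation}\label{eq:past}
D_s\ge D_m\quad\text{for all }m<s\le n.
\end{equation}
Let $G_{k,n}\in\F_n$ be the event that $n$ is a candidate and that exactly $k-1$ candidates $m<n$ satisfy \eqref{eq:past}. Then
\[
\{\tau_k=n\}=G_{k,n}\cap\{X_t\ne f(X_n)\text{ for all }t>n\}.
\]

Let $Y^n$ be the process from time $n$ until it hits $f(X_n)$, restricted to $X_n$, its descendants and $f(X_n)$, with $f(X_n)$ as the root. Take $F\in\F_n$ and a measurable set $\Gamma$ of trajectories. The Markov Property at time $n$ and \ref{P3} give
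\begin{align*}
P(F,\ \tau_k=n,\ Y^n\in\Gamma)&=P(F\cap G_{k,n})\,P_Q(\Gamma,\ H_o=\infty)\\
&=P(F,\ \tau_k=n)\,P_Q(\Gamma\mid H_o=\infty).
\end{align*}
The second equality is obtained by applying the first to the set of all trajectories. The conditioning is legitimate by \eqref{eq:edge}.

Now suppose that $\tau_k<\infty$ almost surely, which holds for $k=1$ by Theorem \ref{t:tail}. By the last display, $Y^{\tau_k}$ has law $P_Q(\,\cdot\mid H_o=\infty)$ and is independent of the finite trajectory $\{(T_n,X_n)\}_{n\le\tau_k}$. By \eqref{eq:past}, that trajectory determines $\tau_1,\dots,\tau_k$, and hence the first $k$ vectors in the statement. The next vector is $(D_{\tau_1}-D_0,\tau_1)$ evaluated on $Y^{\tau_k}$. It is therefore independent of the first $k$ and has the stated law. In particular $\tau_{k+1}<\infty$ almost surely, by Theorem \ref{t:tail} for $P_Q$. Induction on $k$ completes the proof.
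\end{proof}

\section{Final Comments}

\subsubsection*{Limit theorems.}
Section 4 of \cite{R23} derives the law of large numbers, the law of the iterated logarithm and the invariance principle for $D_n$ from the two theorems above, through the theory of cumulative processes \cite{GW93}. Section 5 there derives the continuity of the speed. We do not repeat these deductions. With the present proofs, none of them depends on \cite{FIORR21,IRVZ22} any longer.

\subsubsection*{The constants.}
The rate in Theorem \ref{t:tail} is explicit, namely $c=\kappa^2\delta^6/800$ with $\delta=s_1(\pi_r-2^{-r})$, and we have not tried to optimize it. Some dependence of the bound on the initial state is unavoidable. Indeed, let $T$ be the complete $K$-ary tree of height $d$ and start the walker at the root. As $K\to\infty$, with probability tending to one its first $d$ steps all go down along edges of $T$, and then $\tau_1\ge d$.

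\end{document}
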